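\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qtns}[thm]{Questions}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Cm}{\calC^{\mathrm{m}}}
\newcommand{\Mbar}{\overline{\calM}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\bs}{\backslash}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\wt}{\widetilde}
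\newcommand{\wh}{\widehat}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lk}{lk}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} #2\par\smallskip\noindent\textbf{Proof.} }

\title[Maps between covers of the moduli of cubic surfaces]{Holomorphic maps between covers of the moduli space of smooth cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\calC$ be the moduli space of smooth complex cubic surfaces. Baldi, Farb, Javanpeykar and Stover proved that the orbifold $\calC$ has no nontrivial automorphisms. We prove that every proper holomorphic map between finite covers of $\calC$ is a covering map over $\calC$. In fact a holomorphic map between finite covers is of this form if and only if it kills no power of a loop around the nodal divisor. Properness cannot be weakened to dominance: we construct a map with finite fibers from a finite cover of $\calC$ to $\calC$ that is not a covering. We also prove that every automorphism of the universal cover of $\calC$ is a deck transformation, as a case of a theorem on all orthogonal arrangements in ball quotients of dimension at least three.
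\end{abstract}

\maketitle

\section{Introduction}

Write $\calC$ for the complex orbifold parametrizing smooth cubic surfaces, $T$ for its universal cover, and $\Pi$ for its orbifold fundamental group. Baldi--Farb--Javanpeykar--Stover \cite[Thm.\ 1.1]{BFJS} showed that $\Aut(\calC)$ is trivial. We extend their theorem from automorphisms to proper maps, and from $\calC$ to its covers.

Call a holomorphic map between connected covers of $\calC$ \emph{standard} if it lifts to a deck transformation of $T$, so that it is a covering map commuting with the projections to $\calC$. A \emph{meridian} is an element of $\Pi$ represented by a small loop around the divisor of nodal cubic surfaces. Our main result is the following.

\begin{thm}\label{thm:main}
Let $f:\calC_1\to\calC_2$ be a holomorphic map between connected finite covers of $\calC$. The following are equivalent:
\begin{enumerate}
\item $f$ is standard;
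\item $f$ is proper;
\item $f_*:\pi_1(\calC_1)\to\pi_1(\calC_2)$ is injective;
\item the kernel of $f_*$ contains no nontrivial power of a meridian.
\end{enumerate}
\end{thm}

Already for $\calC_1=\calC_2=\calC$ this strengthens the theorem of \cite{BFJS}.

\begin{cor}\label{cor:self}
The identity is the only nonconstant holomorphic map $\calC\to\calC$.
\end{cor}

One might hope that every dominant map between finite covers is standard. This is false, so the hypotheses in Theorem \ref{thm:main} cannot be dropped, even for maps with finite fibers.

\begin{thm}\label{thm:exotic}
There are a connected finite cover $V$ of $\calC$ and a holomorphic map $V\to\calC$ that has finite fibers but is not proper. In particular, it is dominant and not standard.
\end{thm}

For biholomorphisms the covers need not be finite. The next result is the analogue of Royden's theorem on the automorphisms of Teichm\"uller space \cite{Royden}.

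\begin{thm}\label{thm:royden}
$\Aut(T)=\Pi$. Hence every biholomorphism between connected covers of $\calC$, finite or infinite, is standard.
\end{thm}

These statements belong to the rigidity program for moduli spaces surveyed in \cite{Farb}; see \cite{DSS} for recent related work on period maps. The link with locally symmetric spaces is the theorem of Allcock--Carlson--Toledo \cite{ACT} that $\calC$ is an arithmetic quotient of $\bbB^4\ssm\calH$, where $\calH$ is a union of hyperplanes, any two of which are disjoint or orthogonal. It is asked in \cite{BFJS} what can be said about other divisor complements in locally symmetric varieties. We deduce Theorem \ref{thm:royden} from the following answer for ball quotients; the terms are defined in \S\ref{ssec:arr}.

\begin{thm}\label{thm:general}
Let $n\ge3$, and let $\calH_1,\calH_2$ be orthogonal arrangements in $\bbB^n$ for lattices $\Gamma_1,\Gamma_2<\PU(n,1)$. Every biholomorphism from the universal cover of $\bbB^n\ssm\calH_1$ to that of $\bbB^n\ssm\calH_2$ is a lift of an element of $\PU(n,1)$ carrying $\calH_1$ to $\calH_2$.
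\end{thm}

\begin{rem}
Both hypotheses are needed. By Deligne--Mostow \cite{DM}, the weights $\frac13(1,1,1,1,2)$ present $\calM_{0,5}$ as a quotient of the complement of an orthogonal arrangement in $\bbB^2$. The weights $\frac14(2,2,1,1,1,1)$ do the same for $\calM_{0,6}$, with a non-orthogonal arrangement in $\bbB^3$. In each case some permutation of the marked points takes a boundary loop with monodromy of finite order to one with parabolic monodromy. Its lifts are therefore not induced by isometries of the ball.
\end{rem}

The closest earlier result to Theorem \ref{thm:general} that we know is Belegradek's Mostow-type rigidity theorem for complements of smooth compact totally geodesic divisors \cite{Belegradek}. There the hyperplanes are disjoint.

The proof in \cite{BFJS} rests on the uniqueness of the surjection $\Pi\to\mathrm{W}(\mathrm{E}_6)$, which is checked on generators and says nothing about subgroups of finite index. We use intersection theory instead, and do not need the results of \cite{BFJS}. A map as in Theorem \ref{thm:main}(4) extends to Naruki's compactification. Computing one intersection number in two ways shows that it multiplies all boundary multiplicities by a single constant $a$. Numerical arguments of this kind do not determine $a$. We prove $a=1$ by lifting the pentagons that tile the real locus of a boundary stratum $\Mbar_{0,5}$.

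\medskip
\noindent\textbf{Further questions.} Our methods leave the following open.

\begin{qtns}\ 
\begin{enumerate}
\item Is every proper holomorphic map between infinite covers of $\calC$ standard?
\item Is every locally biholomorphic map between finite covers of $\calC$ standard? The map constructed for Theorem \ref{thm:exotic} is ramified.
\end{enumerate}
\end{qtns}

\subsubsection*{Organization of the paper}
Section \ref{sec:prelim} sets up the arrangements and compactifications. Section \ref{sec:finite} treats isomorphisms between finite covers. Theorem \ref{thm:main} and Corollary \ref{cor:self} are proved in Section \ref{sec:main}, Theorem \ref{thm:exotic} in Section \ref{sec:exotic}, and Theorems \ref{thm:royden} and \ref{thm:general} in Section \ref{sec:universal}.

\section{Arrangement complements and their compactifications}\label{sec:prelim}

Throughout, $\equiv$ denotes numerical equivalence of $\bbQ$-divisors.

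\subsection{Covers and maps}
A connected cover of $\calC$ is an orbifold $\Delta\bs T$ with $\Delta\le\Pi$. A holomorphic map $f:\Delta_1\bs T\to\Delta_2\bs T$ is given by a holomorphic map $\wt f:T\to T$ and a homomorphism $f_*:\Delta_1\to\Delta_2$ such that $\wt f\circ\gamma=f_*(\gamma)\circ\wt f$, up to the action of $\Delta_2$. It is proper if the map of underlying spaces is proper, and standard if $\wt f\in\Pi$.

\subsection{Arrangements}\label{ssec:arr}
Let $n\ge2$ and let $\Gamma<\PU(n,1)$ be a lattice. An \emph{arrangement} for $\Gamma$ is a nonempty, locally finite, $\Gamma$-invariant set $\calH$ of complex hyperplanes in $\bbB^n$, with finitely many orbits, such that the stabilizer $\Gamma_H$ of each $H\in\calH$ acts on $H$ with finite covolume. We also write $\calH$ for the union. The arrangement is \emph{orthogonal} if distinct members that meet do so at right angles.

In this generality we again write $T$ for the universal cover of $\bbB^n\ssm\calH$. Let $\varpi:T\to\bbB^n$ be the projection and let $\Pi$ be the group of all lifts to $T$ of elements of $\Gamma$. There is an exact sequence
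\[
1\longrightarrow K\longrightarrow\Pi\xrightarrow{\ \rho\ }\Gamma\longrightarrow1,\qquad K=\pi_1(\bbB^n\ssm\calH).
\]
Linking numbers with the hyperplanes define a homomorphism $\lk:K\to\bigoplus_{H\in\calH}\bbZ[H]$. It is equivariant for conjugation by $\Pi$. Passing to a subgroup of finite index in $\Gamma$ does not change $T$.

For cubic surfaces, let $\calE$ be the Eisenstein integers and let $\Lambda=\calE^{4,1}$, with orthogonal basis $e_0,\dots,e_4$ of norms $-1,1,1,1,1$. A \emph{short root} is a vector in $\Lambda$ of norm $1$. Let $\Gamma_{\mathrm{cub}}=\mathrm{P}\Aut(\Lambda)$ and let $\calH_{\mathrm{cub}}$ consist of the hyperplanes orthogonal to short roots. By \cite[Thms.\ 2.14, 2.20 and \S7]{ACT}, this is an orthogonal arrangement with a single orbit, and
\[
\calC\cong\Gamma_{\mathrm{cub}}\bs(\bbB^4\ssm\calH_{\mathrm{cub}})
\]
as orbifolds. The image of $\calH_{\mathrm{cub}}$ is the nodal divisor. All meridians are conjugate. They have infinite order, since the sixth power of a meridian lies in $K$ and has nonzero linking number.

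\begin{lem}\label{lem:stab}
The stabilizer of $\calH_{\mathrm{cub}}$ in $\PU(4,1)$ is $\Gamma_{\mathrm{cub}}$.
\end{lem}
\begin{proof}
Let $g\in\mathrm{U}(4,1)$ preserve $\calH_{\mathrm{cub}}$. It takes the lines through $e_1,\dots,e_4$ to the lines through four orthogonal short roots. These roots span a unimodular sublattice, so together with a vector of norm $-1$ they form an orthogonal basis of $\Lambda$. Multiplying $g$ by an element of $\Aut(\Lambda)$ and a scalar, we may assume that $g=\mathrm{diag}(1,\zeta_1,\dots,\zeta_4)$ with $|\zeta_i|=1$. For distinct $i,j\ge1$ the vector $e_0+e_i+e_j$ is a short root, so $e_0+\zeta_ie_i+\zeta_je_j$ is a short root times a scalar of modulus one. The nonzero coordinates of that root have modulus one, so they are units of $\calE$. Hence each $\zeta_i$ is a unit.
\end{proof}

\subsection{Toroidal compactifications}\label{ssec:tor}
Let $\omega=-dd^c\log(1-|z|^2)$ be the invariant K\"ahler form on $\bbB^n$. It satisfies $dd^c\log\omega^n=(n+1)\omega$.

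Suppose that $\Gamma$ is neat. Then $X=\Gamma\bs\bbB^n$ has a smooth projective toroidal compactification $\Xbar$, whose boundary $E$ is a disjoint union of abelian varieties (empty if $X$ is compact). Moreover $K_{\Xbar}+E=(n+1)L$, where the $\bbQ$-divisor $L$ is nef and big, is numerically trivial on $E$, and is represented by $\omega$ on every subvariety not contained in $E$. See \cite{Mumford}, and \cite{Mok} for nonarithmetic lattices.

Let $D\subset\Xbar$ be the closure of the image of $\calH$. A small horoball at a cusp meets only the hyperplanes passing through that cusp. In Siegel coordinates $(z,t)\in\bbC^{n-1}\times\bbC$ these are given by affine linear equations in $z$, while a local equation for $E$ is an exponential of $t$. So $D$ is a divisor and
\[
U\coloneqq\Gamma\bs(\bbB^n\ssm\calH)=\Xbar\ssm(D\cup E)
\]
is quasiprojective.

Now suppose that $\calH$ is orthogonal. Two hyperplanes through a cusp with nonparallel equations meet in $\bbB^n$, hence at right angles. Thus $D+E$ has normal crossings, and on each component of $E$ the divisor $D$ cuts out translates of abelian subvarieties of codimension one, in mutually orthogonal directions. The groups $\Gamma_H$ are separable in $\Gamma$ \cite{Bergeron}, and the self-intersections of $D$ correspond to finitely many double cosets. After passing to finite index we may therefore assume that the components of $D$ are smooth. We then call $\Gamma$ \emph{small}. Each component $D_j$ is the toroidal compactification of some $\Gamma_H\bs H$, so $(K_{\Xbar}+E+D_j)|_{D_j}\equiv nL|_{D_j}$ by adjunction. That is,
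\begin{equation}\label{eq:normal}
D_j|_{D_j}\equiv-L|_{D_j}.
\end{equation}

\begin{lem}\label{lem:nef}
If $\calH$ is orthogonal and $\Gamma$ is small, then $\kappa=K_{\Xbar}+D+E$ is nef and big, and has positive degree on every rational curve.
\end{lem}
\begin{proof}
We have $\kappa=(n+1)L+D$, which is big. A curve $C\not\subset E$ lies in at most $n-1$ components of $D$, so $\kappa\cdot C\ge2L\cdot C>0$ by \eqref{eq:normal}. A curve $C\subset E$ is not rational, and $\kappa\cdot C=D\cdot C\ge0$ because effective divisors on abelian varieties are nef.
\end{proof}

\subsection{Compactifying finite covers}\label{ssec:covers}
Let $\partial M$ be a simple normal crossing divisor in a smooth projective variety $M$, let $V$ be a connected finite \'etale cover of $M\ssm\partial M$, and let $p:Y\to M$ be the normalization of $M$ in $V$. Put $\partial Y=Y\ssm V$. The local fundamental groups are abelian. So $Y$ is locally the quotient of a polydisc by a finite diagonal group, with $\partial Y$ the image of some coordinate hyperplanes, and $p$ is induced by raising those coordinates to a power. We use the following consequences freely.
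\begin{itemize}
\item $Y$ is $\bbQ$-factorial and klt, $(Y,\partial Y)$ is log canonical, and $K_Y+\partial Y=p^*(K_M+\partial M)$.
\item Distinct components of $\partial Y$ lying over the same component of $\partial M$ are disjoint.
\item A \emph{stratum}, meaning a connected component of an intersection of $k$ components of $\partial Y$, is normal of codimension $k$. It is finite over a stratum of $M$, and \'etale over it away from the smaller strata.
\end{itemize}

\subsection{Naruki's compactification}\label{ssec:naruki}
The moduli space $\Cm$ of marked smooth cubic surfaces is a manifold and a $\mathrm{W}(\mathrm{E}_6)$-cover of $\calC$. Cayley's cross-ratios are regular maps $\Cm\to\bbP^1\ssm\{0,1,\infty\}$ that together embed $\Cm$ in a product of copies of $\bbP^1$. Let $\calN$ be the closure of the image. We need the following results of Naruki \cite{Naruki} and Colombo--van Geemen \cite[\S\S1--4]{CvG}.

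\begin{thm}\label{thm:naruki}
The variety $\calN$ is smooth, and $\calN\ssm\Cm$ is a simple normal crossing divisor $D+E$. Here $D=\sum D_\alpha$ consists of $36$ \emph{nodal} divisors and $E$ of $40$ disjoint \emph{cusp} divisors. Moreover:
\begin{enumerate}
\item $K_\calN\equiv\frac14(E-D)$. The class $h=\frac14(D+3E)$ is the pullback of a hyperplane under a morphism $\calN\to\bbP^9$ that contracts each cusp divisor to a point and has no other positive-dimensional fibers.
\item Each cusp divisor is $(\bbP^1)^3$, with normal bundle $\mathcal O(-1,-1,-1)$. The restriction of $D$ to it is ample.
\item Each $D_\alpha$ is $\Mbar_{0,6}$, and the other boundary divisors cut out its usual boundary. Each nonempty $D_\alpha\cap D_\beta$ with $\alpha\ne\beta$ is $\Mbar_{0,5}$.
\item $D_\alpha|_{D_\alpha}\equiv-h|_{D_\alpha}$.
\end{enumerate}
\end{thm}

In \cite{CvG}, (4) appears in the form $D_\alpha|_{D_\alpha}=-\frac15(B+3C)$, where $B$ and $C$ are the traces on $D_\alpha$ of the other nodal divisors and of $E$. This gives $4h|_{D_\alpha}=D_\alpha|_{D_\alpha}+B+3C=-4D_\alpha|_{D_\alpha}$.

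\section{Isomorphisms between finite covers}\label{sec:finite}

We first prove Theorem \ref{thm:general} for maps that descend to finite covers. A subscript $i$ refers to the arrangement $\calH_i$.

\begin{prop}\label{prop:finite}
Let $n\ge3$ and let $\calH_1,\calH_2$ be orthogonal arrangements in $\bbB^n$. Let $\phi:T_1\to T_2$ be a biholomorphism such that $\phi\Pi_1\phi^{-1}$ is commensurable with $\Pi_2$. Then $\varpi_2\circ\phi=g\circ\varpi_1$ for some $g\in\PU(n,1)$ with $g(\calH_1)=\calH_2$.
\end{prop}

Take both lattices small. The manifold $V=(\Pi_1\cap\phi^{-1}\Pi_2\phi)\bs T_1$ is a finite cover of both $U_1$ and $U_2$. Let $p_i:Y_i\to\Xbar_i$ be the compactifications from \S\ref{ssec:covers}.

\step{1}{The identity of $V$ extends to an isomorphism $Y_1\cong Y_2$.}
The two algebraic structures on $V$ agree, by an argument of Sakai \cite{Sakai}. Indeed, on a smooth compactification with normal crossing boundary $\partial$, the sections of $m(K+\partial)-\partial$ are exactly the holomorphic $m$-canonical forms on $V$ that are $L^{2/m}$-integrable. Since $\kappa_i$ is big, for suitable $m$ their ratios generate the function field. So the identity is birational and biholomorphic, hence algebraic.

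Choose a smooth compactification $\wh Y$ of $V$, with reduced normal crossing boundary $\partial\wh Y$ and with morphisms $\mu_i:\wh Y\to Y_i$. Then
\[
K_{\wh Y}+\partial\wh Y=P_i+F_i,
\]
where $P_i=\mu_i^*p_i^*\kappa_i$ is nef and $F_i$ is effective and $\mu_i$-exceptional. The divisor $F_1-F_2\equiv P_2-P_1$ is $\mu_1$-nef and $\mu_{1*}(F_2-F_1)\ge0$. So $F_2\ge F_1$ by the negativity lemma \cite[Lem.\ 3.39]{KM}. By symmetry $F_1=F_2$, and thus $P_1\equiv P_2$.

The fibers of a resolution of a klt variety are rationally chain connected \cite{HM}. A rational curve in a fiber of $\mu_1$ has $P_2$-degree zero, so $\mu_2$ contracts it by Lemma \ref{lem:nef}. Thus $\mu_2$ is constant on the fibers of $\mu_1$, and vice versa. Both $Y_i$ are normal, so Step 1 follows.

\medskip
Write $Y$ for this variety, and write $L_i$ and $\kappa_i$ also for the pullbacks to $Y$. Then $\kappa_1\equiv K_Y+\partial Y\equiv\kappa_2$.

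\step{2}{A component $Z$ of $\partial Y$ lies over $D_1$ if and only if it lies over $D_2$.}
By symmetry it suffices to exclude that $Z$ lies over $D_1$ and over a component $A$ of $E_2$. Let $Z^\circ$ be $Z$ minus the other components of $\partial Y$. Then $Z^\circ$ is a finite \'etale cover of a Zariski open subset of a ball quotient $\Gamma_H\bs H$, and also of $A\ssm D_2$.

The divisor $D_2\cap A$ has $k\le n-1$ independent directions. They define a surjection from $A$ to a product of $k$ elliptic curves, and $A\ssm D_2$ is the preimage of a product of punctured curves. If $k<n-1$, then $Z^\circ$ contains a positive-dimensional abelian variety. This is impossible, since complex tori admit no nonconstant holomorphic maps to $\Gamma_H\bs H$. So $k=n-1\ge2$, and some finite \'etale cover of $Z^\circ$ is a product $W_1\times W_2$ of positive-dimensional smooth quasiprojective varieties.

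The images of $\pi_1(W_1)$ and $\pi_1(W_2)$ in $\Gamma_H$ commute and generate a lattice in the simple group $\PU(n-1,1)$. By Borel density one of them, say the first, is trivial. The map $W_1\times\{w\}\to\Gamma_H\bs H$ then lifts to the bounded domain $H$, so it is constant. This contradicts the finiteness of its fibers.

\step{3}{If $Z$ lies over $D_1$, then $p_1$ and $p_2$ have the same ramification index along $Z$.}
Let $e_i(Z)$ be the two indices and put $a_Z=e_2(Z)/e_1(Z)$. By \eqref{eq:normal} we have $e_i(Z)Z|_Z\equiv-L_i|_Z$, so $L_2|_Z\equiv a_ZL_1|_Z$. Suppose that another component $Z'$ over $D_1$ meets $Z$. Then $Z\cap Z'$ has dimension $n-2\ge1$ and does not lie over $E_1$, so $L_1$ is not numerically trivial on it. Hence $a_Z=a_{Z'}$. Now
\[
\kappa_i|_Z\equiv nL_i|_Z+\sum_{Z'\ne Z}e_i(Z')Z'|_Z,
\]
the sum being over the components above $D_1$. It follows that $\kappa_2|_Z\equiv a_Z\kappa_1|_Z$. Since $\kappa_1\equiv\kappa_2$ and $\kappa_1|_Z\not\equiv0$, we get $a_Z=1$.

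\medskip
\noindent\textbf{Finishing the proof of Proposition \ref{prop:finite}.}
We follow Ahlfors's proof of the Schwarz lemma. Let $\omega_i=p_i^*\omega$ on $V$ and let $\varphi=\log(\omega_2^n/\omega_1^n)$. Near a point of $p_1^{-1}(X_1)=p_2^{-1}(X_2)$, the pullbacks of local nonvanishing holomorphic $n$-forms on $X_1$ and $X_2$ have the same divisor, by Step 3. Their ratio is a unit, so $\varphi$ extends continuously to $p_1^{-1}(X_1)$. Taking the maximum over the fibers of $p_1$ and pulling back gives a locally bounded, upper semicontinuous function $\Phi$ on $\bbB^n$.

Fix $r<1$ and $\epsilon>0$, and let $\omega_{(r)}=-dd^c\log(r^2-|z|^2)$. Let $u$ be a product of affine linear equations for the finitely many members of $\calH_1$ that meet the ball of radius $r$, scaled so that $|u|\le1$ on $\bbB^n$. The function
\[
\Psi=\Phi+\log\big(\omega^n/\omega_{(r)}^n\big)+\epsilon\log|u|^2
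\]
tends to $-\infty$ as $|z|\to r$, so it attains its maximum at a point $x\notin\calH_1$. On a sheet of $V$ that realizes $\Phi(x)$, the smooth function $\log(\omega_2^n/\omega_{(r)}^n)+\epsilon\log|u|^2$ has a local maximum at $x$. Applying $dd^c$ gives $\omega_2\le\omega_{(r)}$ at $x$, so $\Psi\le\Psi(x)\le0$.

Letting $\epsilon\to0$ and $r\to1$ gives $\varphi\le0$. By symmetry $\varphi=0$, and applying $dd^c$ again gives $\omega_1=\omega_2$. Thus $\varpi_2\circ\phi=g\circ\varpi_1$ locally for some $g\in\PU(n,1)$, and hence globally by analytic continuation. Comparing images shows that $g(\calH_1)=\calH_2$. \qed

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

Clearly (1) implies (2) and (3), and (3) implies (4). We show that each of (2) and (4) implies (1).

Choose a subgroup $\Delta$ of finite index in $\pi_1(\calC_1)$ such that both $\Delta$ and $f_*(\Delta)$ lie in $\pi_1(\Cm)$, and put $V=\Delta\bs T$. We have a finite covering $p_1:V\to\Cm$ and a holomorphic map $p_2:V\to\Cm$ induced by $\wt f$. Let $p_1:Y\to\calN$ be the compactification from \S\ref{ssec:covers}. Call a component $Z$ of $\partial Y$ \emph{nodal} or \emph{cuspidal} according to its image under $p_1$, and let $e(Z)$ be the ramification index of $p_1$ along $Z$. The cuspidal components are pairwise disjoint.

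A holomorphic map from the complement of some coordinate hyperplanes in a polydisc to $\bbP^1\ssm\{0,1,\infty\}$ extends to a holomorphic map from the polydisc to $\bbP^1$. This is the big Picard theorem in several variables \cite[\S6.3]{Kobayashi}. Applying it to the cross-ratios in the local charts of $Y$, we see that $p_2$ extends to a morphism $p_2:Y\to\calN$.

If $p_2$ maps a general point of a nodal component $Z$ into $\Cm$, then $f$ is not proper. In that case $f_*$ also kills a small loop around $Z$, which is a nontrivial power of a meridian. So under either (2) or (4) we have:
\begin{equation}\label{eq:hyp}
p_2\text{ maps every nodal component of }\partial Y\text{ into }D\cup E.
\end{equation}
Put $h_i=p_i^*h$ and $B_i=p_i^*(D+3E)$. Then $h_i$ is nef, and $B_i\equiv4h_i$ is effective and supported on $\partial Y$. Let $m(Z)$ be the multiplicity of $Z$ in $B_2$. By Theorem \ref{thm:naruki}, if $W$ is cuspidal then $h_1|_W\equiv0$ and $-W|_W$ is ample. If $Z$ is nodal then $e(Z)Z|_Z\equiv-h_1|_Z$, and $m(Z)>0$ by \eqref{eq:hyp}. In the latter case put $a_Z=m(Z)/e(Z)$.

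\step{1}{For each nodal $Z$, the image $p_2(Z)$ lies in exactly one boundary divisor $\ell(Z)$ of $\calN$, and $\ell(Z)$ is nodal. If $Z'\ne Z$ is nodal and meets $Z$, then $\ell(Z')\ne\ell(Z)$ and $a_{Z'}=a_Z$.}
Compute $4h_1^3h_2$ as $h_1^3B_2$ and as $h_1^2h_2B_1$. Cuspidal components do not contribute, so
\begin{equation}\label{eq:twoways}
\sum_{Z\text{ nodal}}m(Z)\,h_1^3Z=\sum_{Z\text{ nodal}}e(Z)\,h_1^2h_2Z.
\end{equation}
We compare the two sides term by term. Each term on the left is positive. If $p_2(Z)\subset E$, then the term on the right is zero. Otherwise $p_2(Z)\subset D_\alpha$ for some $\alpha$, and we write $p_2^*D_\alpha=kZ+R_Z$, where $0<k\le m(Z)$ and $R_Z$ is effective and does not contain $Z$. Restricting to $Z$ and using Theorem \ref{thm:naruki}(4) gives
\begin{equation}\label{eq:restrict}
h_2|_Z\equiv\frac{k}{e(Z)}\,h_1|_Z-R_Z|_Z.
\end{equation}
Therefore
\[
e(Z)\,h_1^2h_2Z=k\,h_1^3Z-e(Z)\,h_1^2R_ZZ\le m(Z)\,h_1^3Z.
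\]
By \eqref{eq:twoways}, equality holds for every nodal $Z$. So $p_2(Z)\not\subset E$, and $k=m(Z)$, and $h_1^2R_ZZ=0$.

The equality $k=m(Z)$ says that $D_\alpha$ is the only boundary divisor containing $p_2(Z)$. If a nodal $Z'\ne Z$ meets $Z$, then $h_1^2Z'Z>0$. So $Z'$ does not occur in $R_Z$, and $\ell(Z')\ne\ell(Z)$. Finally, let $S$ be a component of $Z\cap Z'$. The divisor $R_Z$ meets $S$ only along cuspidal components, so \eqref{eq:restrict} gives $h_1h_2S=a_Zh_1^2S$. The same holds for $Z'$, and $h_1^2S>0$. Hence $a_Z=a_{Z'}$.

\step{2}{For each cuspidal $W$, the image $p_2(W)$ lies in exactly one boundary divisor $\ell(W)$ of $\calN$, and $\ell(W)$ is a cusp divisor. There is a constant $a>0$ such that, for every boundary divisor $\delta$ of $\calN$,
\begin{equation}\label{eq:labels}
p_2^*\delta=a\sum_{\ell(Z)=\delta}e(Z)Z,
\end{equation}
where $Z$ runs over components of $\partial Y$ of both kinds.}
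The nodal components cut out an ample divisor on the threefold $W$, and its support is connected. By Step 1, $a_Z$ has the same value $a$ for all nodal $Z$ meeting $W$. So near $W$ we have $B_2-aB_1=cW$, where $c=m(W)-3ae(W)$. Restricting to $W$ gives
\[
4h_2|_W\equiv cW|_W.
\]
Since $h_2$ is nef, $c\le0$.

Let $Z$ be nodal and meet $W$, and let $r$ be the multiplicity of $W$ in $p_2^*\ell(Z)$. No other component of $R_Z$ meets $Z\cap W$. So \eqref{eq:restrict} gives $h_2\equiv-rW$ on the surface $Z\cap W$, and therefore $r=-c/4$.

Suppose that $c<0$. Then $p_2(W)\subset\ell(Z)$ for every nodal $Z$ meeting $W$. Choosing two such components that meet each other, we get $\dim p_2(W)\le2$ from Step 1. But $h_2|_W$ is ample when $c<0$, a contradiction.

Thus $c=0$ and $h_2|_W\equiv0$, and $p_2(W)\not\subset\ell(Z)$ whenever $Z$ is nodal and meets $W$. As $p_2(W)$ meets such an $\ell(Z)$, it is not a point. By Theorem \ref{thm:naruki}(1) it lies in a cusp divisor $\ell(W)$.

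Suppose that $p_2(W)$ also lies in a nodal divisor $D_\beta$. We have just seen that no nodal $Z$ meeting $W$ has $\ell(Z)=D_\beta$. So near $W$ the divisor $p_2^*D_\beta$ is a positive multiple of $W$. This contradicts $p_2^*D_\beta|_W\equiv-h_2|_W\equiv0$. Hence $W$ occurs in the pullback of $\ell(W)$ only, with multiplicity $m(W)/3=ae(W)$.

The ratio of multiplicities is now the same for any two components of $\partial Y$ that meet. Since $\partial Y$ supports the nef and big divisor $B_1$, it is connected, and \eqref{eq:labels} follows.

\medskip
We call $\ell(Z)$ the \emph{label} of $Z$. By Steps 1 and 2, distinct components of $\partial Y$ that meet have distinct labels.

\step{3}{$a=1$.}
Let $S$ be a component of the intersection of two nodal components $Z,Z'$. Then $p_1$ maps $S$ finitely onto a stratum $S_1\cong\Mbar_{0,5}$, and $p_2$ maps $S$ into $S_2=\ell(Z)\cap\ell(Z')\cong\Mbar_{0,5}$. The boundary of $\Mbar_{0,5}$ consists of ten \emph{lines}. Each meets three others, in three distinct \emph{special points}, and no three lines meet pairwise.

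A \emph{boundary curve} of $S$ is a component $\Sigma$ of the intersection of $S$ with a third component $Z''$ of $\partial Y$. Its image under $p_2$ lies in a line $\ell(\Sigma)\subset S_2\cap\ell(Z'')$. If two distinct boundary curves meet, then their lines are distinct and meet.

Fix a boundary curve $\Sigma$; it is smooth and connected. Identify $p_1(\Sigma)$ and $\ell(\Sigma)$ with $\bbP^1$ so that the special points are $0,1,\infty$, and let $t_1,t_2:\Sigma\to\bbP^1$ be the restrictions of $p_1,p_2$. The map $t_1$ is unramified outside the special points. Summing \eqref{eq:labels} over the divisors $\delta$ other than $\ell(Z),\ell(Z'),\ell(Z'')$ and restricting to $\Sigma$ gives
\begin{equation}\label{eq:belyi}
t_2^*([0]+[1]+[\infty])=a\,t_1^*([0]+[1]+[\infty]).
\end{equation}
The graph $t_1^{-1}(\bbP^1(\bbR))$ divides $\Sigma$ into triangles. Each triangle has one vertex over each of $0,1,\infty$. By \eqref{eq:belyi}, $t_2$ also takes a value in $\{0,1,\infty\}$ at every vertex.

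We claim that $t_2$ takes different values at the two ends of every edge. Each component of $\calM_{0,5}(\bbR)$ is the interior of a closed pentagon in $\Mbar_{0,5}(\bbR)$, and each real arc between consecutive special points of a line is a side of such a pentagon. Let $P\subset S_1$ be a pentagon having the image of the given edge as a side. The interior of $P$ is simply connected, so it lifts to $S$. Every lift extends continuously to $P$, because $p_1$ is finite. Since $p_1:S\to S_1$ is open, these finitely many lifts cover $p_1^{-1}(P)$. Hence one of them has the given edge as a side.

The five sides of this lift lie on boundary curves $\Sigma=\Sigma_0,\Sigma_1,\dots,\Sigma_4$. Cyclically consecutive curves are distinct and meet. If $\ell(\Sigma_1)=\ell(\Sigma_4)$, then $\ell(\Sigma_1),\ell(\Sigma_2),\ell(\Sigma_3)$ would be three lines meeting pairwise. So $\ell(\Sigma_1)\ne\ell(\Sigma_4)$, and these two lines meet $\ell(\Sigma)$ at different points. Those points are the values of $t_2$ at the ends of the edge. This proves the claim.

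On the vertices of each triangle, $t_2$ is therefore $t_1$ followed by a permutation of $\{0,1,\infty\}$. Two triangles with a common edge have the same permutation, so it is the same for all triangles. After changing the coordinate on $\ell(\Sigma)$, equation \eqref{eq:belyi} splits as $t_2^*[j]=a\,t_1^*[j]$ for $j=0,1,\infty$. A nonzero constant multiple is the only ambiguity in recovering a rational function from its divisor, so
\[
\frac{dt_2}{t_2}=a\,\frac{dt_1}{t_1},\qquad\frac{dt_2}{1-t_2}=a\,\frac{dt_1}{1-t_1}.
\]
Dividing these equations gives $t_2=t_1$, and thus $a=1$.

\medskip
\noindent\textbf{Finishing the proof of Theorem \ref{thm:main}.}
By \eqref{eq:labels} and Step 3, $p_2^*D=p_1^*D$ and $p_2^*E=p_1^*E$. So $p_2:V\to\Cm$ is proper, and it is generically finite because $h_2\equiv h_1$ is big. Since $K_\calN+D+E\equiv\frac14(3D+5E)$, the logarithmic ramification divisor of $p_2$ is numerically equivalent to
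\[
K_Y+\partial Y-p_2^*(K_\calN+D+E)\equiv\tfrac14(p_1^*-p_2^*)(3D+5E)=0.
\]
It is effective, so it is zero. Thus $p_2:V\to\Cm$ is a finite covering. Hence $\wt f\in\Aut(T)$, and $\wt f\Delta\wt f^{-1}$ has finite index in $\Pi$. By Proposition \ref{prop:finite} and Lemma \ref{lem:stab}, $\wt f$ is a lift of an element of $\Gamma_{\mathrm{cub}}$. That is, $\wt f\in\Pi$. \qed

\begin{proof}[Proof of Corollary \ref{cor:self}]
Suppose that $f:\calC\to\calC$ is not the identity, and construct $Y$ and $p_2$ as above. By Theorem \ref{thm:main}, $f_*$ kills a nontrivial power of one meridian, and hence of all of them, since they are conjugate. For each cross-ratio $\lambda$, the function $\lambda\circ p_2$ thus has winding number zero around every nodal component. Its divisor is then $\sum c_WW$, with $W$ cuspidal. Restricting this principal divisor to each $W$ shows that $c_W=0$. So every $\lambda\circ p_2$ is constant, and $f$ is constant.
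\end{proof}

\section{The proof of Theorem \ref{thm:exotic}}\label{sec:exotic}

A cubic surface with a chosen line determines five distinct points of $\bbP^1$ and a further pair of distinct points; see \cite{DvGK}. We take the double cover of $\bbP^1$ branched at two of the five points and keep only some of the preimages. This adapts the covering constructions familiar for moduli spaces of curves.

\subsection{Cubic surfaces from binary quadratic forms}
For pairwise independent vectors $P=(P_1,\dots,P_5)$ in $\bbC^2$, let
\[
S_P=\{x\in\bbP^4:\text{ there is a binary quadratic form }Q\text{ with }x_j^2=Q(P_j)\text{ for all }j\}.
\]
We recall some classical facts \cite[\S8.6]{Dolgachev}. The surface $S_P$ is a smooth intersection of two diagonal quadrics, so it is a quartic del Pezzo surface. The five singular quadrics of its pencil form a configuration projectively equivalent to the points $[P_j]\in\bbP^1$. The map $x\mapsto[Q]$ is a $(\bbZ/2\bbZ)^4$-cover of $\bbP^2$, ramified with index two along the five lines $Q(P_j)=0$. The sixteen lines of $S_P$ are given by $x_j=\pm\lambda(P_j)$ with $\lambda$ linear, so their union is the locus where $Q$ is a square. Let $S_P^\circ$ be its complement.

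Blowing up $x\in S_P^\circ$ gives a smooth cubic surface with a chosen line, and contracting the line reverses this. Let $\calU\to\calM_{0,5}$ be the family of the surfaces $S_P^\circ$ for
\[
P=\big((1,0),(0,1),(1,1),(1,u),(1,v)\big),\qquad(u,v)\in\calM_{0,5}.
\]
Then $\calU\to\calC$ is a finite orbifold covering. Indeed, to lift a family of cubic surfaces to $\calU$ is to choose one of the $27$ lines, an order on the five singular quadrics, and one of the $16$ resulting isomorphisms with $S_P$.

\subsection{The cover}
Let $a,b\in\bbC$ be such that $0,1,a^2,b^2$ are distinct, and let $I=\{\pm1,\pm a,\pm b\}$. Define
\[
C_{a,b}=\{(y_c)_{c\in I}\in\bbP^5:\text{ there are }\alpha,\beta\text{ with }y_c^2=\alpha-c\beta\text{ for all }c\in I\}.
\]
This is a smooth connected curve, on which $\alpha$ and $\beta$ are quadratic forms in $y$. The map $y\mapsto(\alpha:\beta)$ is ramified with index two over the six points of $I$, and nowhere else. So the map $y\mapsto(\alpha^2:\beta^2)$ has ramification index exactly two at every point over $0,\infty,1,a^2,b^2$, and is unramified elsewhere.

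Let $V$ be the connected fourfold of tuples $(a,b,y,y')$ with $y,y'\in C_{a,b}$ and $(\alpha^2:\beta^2)\ne(\alpha'^2:\beta'^2)$. Put $z_c=y_cy'_c$. Define $V\to\calU$ by $(u,v)=(a^2,b^2)$ and
\[
x=(\alpha\alpha':\beta\beta':z_1z_{-1}:z_az_{-a}:z_bz_{-b}).
\]
This point lies in $S_P^\circ$, with quadratic form $Q(s,t)=(\alpha^2s-\beta^2t)(\alpha'^2s-\beta'^2t)$.

For fixed $(a,b)$, the map $(y,y')\mapsto[Q]$ is finite onto the complement of the conic of squares. It has ramification index exactly two over the five lines $Q(P_j)=0$, and is unramified elsewhere. The same is true of the map $x\mapsto[Q]$ on $S_P^\circ$. So $(y,y')\mapsto x$ is finite and unramified in codimension one, hence \'etale. The map $(a,b)\mapsto(a^2,b^2)$ is also finite and \'etale. Thus $V$ is a finite cover of $\calU$, and so of $\calC$.

\subsection{The map}
To the same point of $V$ attach
\[
P'=\big((1,1),(1,-1),(1,a),(1,-a),(1,b)\big),\qquad x'=(z_1:z_{-1}:z_a:z_{-a}:z_b).
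\]
The form $Q'(s,t)=(\alpha s-\beta t)(\alpha's-\beta't)$ has distinct roots and satisfies $Q'(1,c)=z_c^2$. So $x'\in S_{P'}^\circ$. Blowing up $x'$ gives a family of smooth cubic surfaces over $V$, and hence a holomorphic map $f:V\to\calC$.

A cubic surface determines the configuration formed by the $[P'_j]$ and the roots of $Q'$, up to projective equivalence and finitely many choices. The cross-ratio of $(1,-1,a,-a)$ leaves finitely many possibilities for $a$. There are then finitely many possibilities for $b$, $(\alpha:\beta)$ and $(\alpha':\beta')$, and so for $y$ and $y'$. Thus $f$ has finite fibers.

Finally, the definition of $f$ only requires that $(\alpha:\beta)\ne(\alpha':\beta')$. So $f$ extends holomorphically to a manifold containing $V$ as a dense open subset, namely across the general points of the divisor $(\alpha:\beta)=(-\alpha':\beta')$. Therefore $f$ is not proper. \qed

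\section{The proofs of Theorems \ref{thm:royden} and \ref{thm:general}}\label{sec:universal}

It remains to remove the commensurability hypothesis from Proposition \ref{prop:finite}. Orthogonality plays no role here.

\begin{prop}\label{prop:discrete}
For any arrangement $\calH$ in $\bbB^n$ with $n\ge2$, the group $\Pi$ has finite index in $\Aut(T)$.
\end{prop}

The strategy of intersecting the deck group with the identity component of the automorphism group comes from work of Nadel, Frankel and Farb--Weinberger on compact manifolds \cite{Nadel,Frankel,FW}. Step 2 is an averaged form of a classical uniqueness argument for holomorphic maps; compare \cite{BN}.

Take $\Gamma$ neat, so that $\Pi$ acts freely on $T$ with quotient $U$. As $T$ covers a bounded domain, it is Kobayashi hyperbolic. So $G=\Aut(T)$ is a Lie group acting properly on $T$ \cite{Kobayashi}. Let $G^\circ$ be its identity component and let $N=\Pi\cap G^\circ$.

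\step{1}{$\Pi$ is a lattice in $G$, and hence $N$ is a lattice in $G^\circ$.}
The Kobayashi--Eisenman measure $\mu$ on $T$ is $G$-invariant, and it does not increase under holomorphic maps \cite[Ch.\ 7]{Kobayashi}. It therefore dominates a positive multiple of $\varpi^*\omega^n$. It has finite mass on $U$, by comparison with the Poincar\'e volume of punctured polydiscs covering a normal crossing compactification.

Let $\mathfrak D\subset T$ and $\mathfrak F\subset G$ be Borel fundamental domains for $\Pi$, and let $\nu$ be a left Haar measure on $G$. Fix a nonempty, relatively compact open set $O\subset T$. The set $J=\{g:gO\cap O\ne\emptyset\}$ is relatively compact, and for each $x$ the set $\{g:x\in gO\}$ lies in a left translate of $J$. By Fubini's theorem,
\[
\nu(\mathfrak F)\,\mu(O)=\int_G\mu(\mathfrak D\cap gO)\,d\nu(g)\le\nu(J)\,\mu(\mathfrak D)<\infty.
\]
So $\Pi$ is a lattice. The second assertion holds because $G^\circ$ is open in $G$.

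\step{2}{If $\rho(N)$ is trivial, then $G^\circ$ is trivial.}
Let $d$ be the Kobayashi distance on $\bbB^n$, and consider Calabi's diastasis
\[
\psi(x,y)=2\log\cosh d(x,y)=\log\frac{|1-\langle x,y\rangle|^2}{(1-|x|^2)(1-|y|^2)}.
\]
It is $\PU(n,1)$-invariant and $2$-Lipschitz in each variable. Its Levi form at $(0,y)$ in the direction $(\xi,\eta)$ is
\[
|\xi-\eta|^2+\frac{|y|^2|\eta|^2}{1-|y|^2}+\frac{|\langle\eta,y\rangle|^2}{(1-|y|^2)^2}.
\]
So $\psi$ is plurisubharmonic, and strictly so off the diagonal.

For $g\in G^\circ$ put $\psi_g(x)=\psi(\varpi(x),\varpi(gx))$. This is a plurisubharmonic function on $T$, and it is $4$-Lipschitz for the Kobayashi distance. Since $\rho(N)$ is trivial, it depends only on the coset $Ng$. Also $\psi_g(\gamma x)=\psi_{\gamma^{-1}g\gamma}(x)$ for $\gamma\in\Pi$. Fix $x_0\in T$ and define
\[
u(x)=\int_{N\bs G^\circ}\big(\psi_g(x)-\psi_g(x_0)\big)\,dg,
\]
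using the invariant probability measure. The integrand is bounded in $g$, and $u$ is plurisubharmonic and Lipschitz.

We check that $u$ is $\Pi$-invariant. The difference $u(\gamma x)-u(x)$ equals $\int(F\circ c-F)$, where $F(g)=\psi_g(x)\ge0$ and $c(g)=\gamma^{-1}g\gamma$. The map $c$ preserves the measure, and $F\circ c-F$ is bounded. The integral vanishes if $F$ is replaced by $\min(F,R)$, so it vanishes by dominated convergence as $R\to\infty$.

Thus $u$ descends to $U$. Pull it back to a smooth algebraic curve mapping to $U$. By the Lipschitz bound it is $O(\log\log|w|^{-1})$ in a local coordinate $w$ at each puncture. So it extends subharmonically to the compactified curve, and is constant there. Any two points of $U$ lie on an irreducible curve, so $u$ is constant.

The sub-mean value inequalities for the $\psi_g$ are then equalities for almost every $g$, and so for every $g$ by continuity. Hence each $\psi_g$ is pluriharmonic. Since $\varpi$ is an immersion and $\psi$ is strictly plurisubharmonic off the diagonal, $\varpi\circ g=\varpi$ for all $g\in G^\circ$. The fibers of $\varpi$ are discrete, so $G^\circ$ is trivial.

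\step{3}{$\rho(N)$ is trivial.}
By Borel density, a nontrivial subgroup of $\Gamma$ normalized by a subgroup of finite index is Zariski dense in $\PU(n,1)$. Such a subgroup is nonamenable, has trivial centralizer, and preserves no finite nonempty set of hyperplanes. We use this repeatedly.

Let $S$ be the adjoint group of the quotient of $G^\circ$ by its maximal connected amenable normal subgroup, and let $A$ be the kernel of $G^\circ\to S$. So $S$ is a product of noncompact simple groups with trivial center. By theorems of Auslander, Wang and Mostow, the image $\overline N$ of $N$ in $S$ is a lattice, and $N\cap A$ is finitely generated and amenable; see \cite[Cor.\ 5.17 and Ch.\ VIII]{Raghunathan} and \cite{Geng}.

The group $N\cap A$ is normal in $\Pi$, so $\rho(N\cap A)$ is trivial and $N\cap A\le K$. By finite generation, the hyperplanes occurring in $\lk(N\cap A)$ form a finite $\Gamma$-invariant set. Therefore
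\begin{equation}\label{eq:lk}
\lk(N\cap A)=0.
\end{equation}

Suppose that $\rho(N)$ is nontrivial, hence infinite. Write $S=S_1\times\dots\times S_k$ so that each $\overline N\cap S_j$ is an irreducible lattice in $S_j$ \cite[Thm.\ 5.22]{Raghunathan}. Let $N_j$ be its preimage in $N$. These groups generate a subgroup of finite index in $N$, so we may assume that $\rho(N_1)$ is nontrivial.

Let $\Pi'\le\Pi$ be the subgroup of finite index that acts on $S$ by inner automorphisms. It contains $N$ and normalizes $N_1$, so $\rho(N_1)$ is Zariski dense. Let $q:\Pi'\to S_1$ be the resulting homomorphism to the first factor. The group $q(\Pi')$ contains and normalizes $\overline N\cap S_1$, so it is an irreducible lattice. By construction,
\begin{equation}\label{eq:comm}
[\ker q,N_1]\le N\cap A.
\end{equation}
So $\rho(\ker q)$ centralizes $\rho(N_1)$ and is trivial. Thus $\rho|_{\Pi'}=r\circ q$ for a homomorphism $r:q(\Pi')\to\Gamma$ with image of finite index.

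Fix $H\in\calH$, and let $H^\circ$ be $H$ minus the other hyperplanes. A punctured tubular neighborhood of $\Gamma_H\bs H^\circ$ in $X$ is an oriented bundle of punctured discs. The class of its fiber is central in its fundamental group. This gives $\tau\in K$ with $\lk(\tau)=[H]$, whose centralizer in $\Pi$ maps onto a group containing $\Gamma_H$. Choose $m\ge1$ with $\tau^m\in\Pi'$.

We claim that $q(\tau^m)$ has finite order. If $S_1$ has real rank at least two, then $r$ is injective by Margulis's normal subgroup theorem \cite{Margulis}, and $q(\tau^m)=1$ because $\rho(\tau)=1$. If $S_1$ has real rank one and $q(\tau^m)$ has infinite order, then its centralizer in $q(\Pi')$ is virtually nilpotent. This would make $\Gamma_H$ virtually nilpotent, which is impossible for $n\ge2$. The claim follows.

Replacing $m$ by a multiple, we have $\tau^m\in\ker q$. For $\gamma\in N_1$, equations \eqref{eq:lk} and \eqref{eq:comm} give
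\[
0=\lk(\gamma\tau^m\gamma^{-1}\tau^{-m})=m\big([\rho(\gamma)H]-[H]\big).
\]
So $\rho(N_1)$ preserves $H$, contradicting its Zariski density. This proves Step 3.

\medskip
\noindent\textbf{Finishing the proofs.}
By Steps 2 and 3 the group $G$ is discrete, so the lattice $\Pi$ has finite index in it. This proves Proposition \ref{prop:discrete}.

If $\phi:T_1\to T_2$ is a biholomorphism as in Theorem \ref{thm:general}, then $\phi\Pi_1\phi^{-1}$ and $\Pi_2$ both have finite index in $\Aut(T_2)$. They are commensurable, and Proposition \ref{prop:finite} gives Theorem \ref{thm:general}.

For $\calH_{\mathrm{cub}}$, Theorem \ref{thm:general} and Lemma \ref{lem:stab} show that every automorphism of $T$ is a lift of an element of $\Gamma_{\mathrm{cub}}$, and so lies in $\Pi$. A biholomorphism between connected covers of $\calC$ lifts to an automorphism of $T$, and Theorem \ref{thm:royden} follows. \qed

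\end{document}
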